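\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[]{Unramified cohomology, reduced norms and zero-cycles on ruled surfaces}
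\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E72, 14C15, 14C25, 14F43, 16K50}
\keywords{unramified cohomology, reduced norm, Tate--Shafarevich set, zero-cycle, Fourier--Mukai transform}

\begin{abstract}
For every prime $\ell$ we construct a division algebra $D$ of degree $\ell$
over the function field of a complex abelian threefold
for which the Tate--Shafarevich set of $\SL_{1}(D)$ is infinite.
It follows that, over complex function fields, this set can be infinite
for simply connected groups of every Dynkin type.
We also construct a geometrically ruled surface over $\C(x,y)$
whose Chow group of zero-cycles has infinite $2$-torsion.
In both constructions the transcendence degree is the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Borel and Serre \cite{B-S} proved that the Tate--Shafarevich set of
a linear algebraic group over a number field is finite.
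The extension of this theorem to function fields has been studied by
Chernousov, A.~Rapinchuk and I.~Rapinchuk,
and for reductive groups over finitely generated fields it is a conjecture (see \cite{R-R1}).
It is known for $\SL_{1}(D)$ when $D$ has square-free degree over a two-dimensional global field \cite{CRR}.
For tori it is known over finitely generated fields, and also over
function fields of complex varieties of any dimension \cite{R-R2}.
Over the latter fields, groups containing the split group $G_{2}$ cannot have this property:
this follows readily from Totaro's theorem \cite{To} that $\CH^{2}/2$ of a complex threefold can be infinite.
That argument says nothing about groups of type $A$ or $C$.
The basic case is that of $\SL_{1}(D)$, where one asks whether
the elements which are reduced norms everywhere locally
form a finite group modulo the reduced norms.

The same group governs a second finiteness problem, which concerns torsion zero-cycles on conic bundles over a curve.
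These form a finite group over number fields and $p$-adic fields by Gros \cite{Gr},
and the question over other ground fields was taken up by Colliot-Th\'el\`ene and Skorobogatov \cite{CT-S}.
Parimala and Suresh \cite{P-S} showed that finiteness fails over a suitably constructed field.
Later Asakura and Saito \cite{A-S} found surfaces of positive geometric genus
over $p$-adic fields with infinite torsion in $\CH_{0}$.
In this paper we answer both questions, in the negative, over function fields of complex varieties.

Let $K$ be a finitely generated extension of an algebraically closed field $k$ of characteristic $0$.
For an algebraic group $G$ over $K$ we put
\begin{equation*}
\Sha(K, G) = \Ker \Bigl( H^{1}(K, G) \to \prod_{v} H^{1}(K_{v}, G) \Bigr),
\end{equation*}
where $v$ runs over all discrete valuations of $K$ trivial on $k$.
Using only the divisors of one model of $K$ can only enlarge this set.
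For a central simple algebra $D$ over $K$ we abbreviate
\begin{equation*}
\Sha(D) = \Sha(K, \SL_{1}(D)) =
\Ker \Bigl( K^{\times}/\Nrd(D^{\times}) \to \prod_{v} K_{v}^{\times}/\Nrd(D_{K_{v}}^{\times}) \Bigr).
\end{equation*}

Our first result is the following.

\begin{theorem}\label{main1}
Let $\ell$ be a prime and $X$ a very general principally polarized complex abelian threefold.
Let $H\subset X[\ell]$ be an isotropic subgroup of order $\ell^{2}$.
Put $K=\C(X/H)$, write $\C(X)=K(\sqrt[\ell]{a}, \sqrt[\ell]{b})$,
and let $D$ be the cyclic algebra $(a,b)$ of degree $\ell$ over $K$.
Then $\Sha(D)$ is infinite.
\end{theorem}

In particular $D$ is a division algebra.
The dimension cannot be lowered, since the reduced norm is surjective over the function field of a complex surface.
We deduce that for every irreducible root system
there is a simply connected group of that type, over the function field of a complex threefold,
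with infinite Tate--Shafarevich set (Corollary \ref{cor: types}).
For $\ell=2$ we also obtain infinitely many quadratic forms of dimension $4$
which are pairwise non-isometric but isometric over every $K_{v}$.

The group $\Sha(D)$ consists of the multiples of $[D]$ in the third unramified cohomology of $X/H$.
Since the work of Schoen \cite{Sc} and Totaro \cite{To},
this unramified cohomology is known to be infinite for suitable abelian threefolds.
The difficulty is to make infinitely many of its elements divisible by a single Brauer class.
Our main observation (Proposition \ref{prop: Fourier}) is that this holds, up to a finite group,
for all the classes obtained by corestriction from $X$.
It is proved by applying the Fourier--Mukai transform to twisted vector bundles on curves.

The same classes give torsion zero-cycles.

\begin{theorem}\label{main2}
Let $\ell$ be a prime and $F=\C(x,y)$.
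There exist a smooth projective geometrically integral curve $C$ over $F$
and a Severi--Brauer scheme $S\to C$ of relative dimension $\ell-1$
such that $\CH_{0}(S)[\ell]$ is infinite.
In particular, there is a geometrically ruled surface over $\C(x,y)$
whose Chow group of zero-cycles has infinite $2$-torsion.
\end{theorem}

No such example exists over $\C(x)$, again by the surjectivity of the reduced norm (Remark \ref{rem: sharp}).
When $\ell\equiv 1 \bmod 3$, there are explicit examples for both theorems
with $\bar{\Q}$ in place of $\C$ (Example \ref{ex: Fermat}).

\begin{remark}
We do not settle either question over finitely generated fields.
Our classes are told apart by the action of automorphisms of the constant field,
and the construction does not produce infinitely many of them over one finitely generated field.
\end{remark}

\textbf{Notation.}
Throughout, $\ell$ is a prime and $k$ is an algebraically closed field of characteristic $0$.
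We fix a primitive $\ell$-th root of unity in $k$ and write $H^{i}(-)$ for \'etale cohomology with coefficients in $\Z/\ell$.
For an abelian group $M$, we denote the kernel and the cokernel of multiplication by $\ell$ by $M[\ell]$ and $M/\ell$.
A principally polarized complex abelian threefold is called \emph{very general}
if its moduli point lies on no proper subvariety defined over $\bar{\Q}$.

\section{Unramified cohomology}\label{sec:prelim}

This section collects the facts that connect reduced norms with cycles of codimension $2$.
Let $Z$ be a smooth projective variety over $k$.
The group $H^{3}_{nr}(Z)$ consists of the classes in $H^{3}(k(Z))$
with no residue along any prime divisor of $Z$.
By purity, such a class has no residue at any discrete valuation of $k(Z)$ trivial on $k$ (\cite{CT1}).
The Bloch--Ogus spectral sequence \cite{B-O} gives an exact sequence
\begin{equation}\label{eqn: BO}
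H^{3}(Z) \to H^{3}_{nr}(Z) \to \CH^{2}(Z)/\ell \to H^{4}(Z).
\end{equation}
It is compatible with flat pullback and with pushforward along finite \'etale maps.
On $H^{3}_{nr}$, this pushforward is the corestriction.

We write $A^{i}(Z)$ for the group of codimension $i$ cycles modulo algebraic equivalence,
and $\Gamma(Z)$ for the image of $\CH^{2}(Z)$ in $A^{2}(Z)\otimes \Q$.

\begin{lemma}\label{lem: finite}
The map $H^{3}_{nr}(Z)\to \Gamma(Z)/\ell$ has finite kernel and finite cokernel.
\end{lemma}

\begin{proof}
The outer terms of \eqref{eqn: BO} are finite.
Algebraically trivial cycles form a divisible subgroup of $\CH^{2}(Z)$.
Hence $\CH^{2}(Z)/\ell=A^{2}(Z)/\ell$, and $A^{2}(Z)[\ell]$ is a quotient of $\CH^{2}(Z)[\ell]$,
which is finite by Merkurjev and Suslin \cite{M-S}.
So the torsion subgroup $T$ of $A^{2}(Z)$ has finite $T[\ell]$, and therefore finite $T/\ell$.
The kernel of the surjection $A^{2}(Z)/\ell\to \Gamma(Z)/\ell$ is $T/\ell$.
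\end{proof}

Let $D$ be a central simple algebra of degree $\ell$ over a field $L\supset k$,
and $P_{D}$ its Severi--Brauer variety.
We use two theorems.
\begin{itemize}
\item The map $L^{\times}/\Nrd(D^{\times})\to H^{3}(L)$, $f\mapsto [D]\cup (f)$, is injective (\cite{M-S}).
\item Its image is the kernel of $H^{3}(L)\to H^{3}(L(P_{D}))$.
This is due to Arason for $\ell=2$ and to Suslin in general (see \cite{Pe}).
\end{itemize}

\begin{lemma}\label{lem: Sha}
Let $Y$ be a smooth projective threefold over $k$,
and $\pi\colon P\to Y$ a Severi--Brauer scheme of relative dimension $\ell-1$.
Let $D$ be the algebra over $K=k(Y)$ attached to the generic fiber.
Then $f\mapsto [D]\cup (f)$ gives an isomorphism
\begin{equation*}
\Sha(D) \simeq \Ker ( \pi^{\ast}\colon H^{3}_{nr}(Y) \to H^{3}_{nr}(P) ).
\end{equation*}
\end{lemma}

\begin{proof}
The residue field $\kappa$ of a discrete valuation $v$ of $K$ trivial on $k$
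has transcendence degree at most $2$ over $k$.
Thus $H^{3}(\kappa)=0$, and the residue map $H^{3}(K_{v})\to H^{2}(\kappa)$ is injective.
So a class in $H^{3}(K)$ is unramified exactly when it vanishes over every $K_{v}$.
The first theorem, applied to $K$ and to each $K_{v}$, identifies $\Sha(D)$ with
the intersection of $[D]\cup K^{\times}$ and $H^{3}_{nr}(Y)$.
The second theorem identifies this intersection with $\Ker(\pi^{\ast})$.
\end{proof}

From now on we regard $\Sha(D)$ as a subgroup of $H^{3}_{nr}(Y)$.

\section{The construction}\label{sec:construction}

\subsection{The Fourier--Mukai transform}\label{ssec: Fourier}

In this subsection $X$ is any abelian threefold over $k$,
and $H\subset X$ is any subgroup isomorphic to $(\Z/\ell)^{2}$.
Let $p\colon X\to Y=X/H$ be the quotient map.
We choose a central extension
\begin{equation*}
1 \to \Gm \to \mathcal{G} \to H \to 0
\end{equation*}
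with nondegenerate commutator pairing.
Let $V$ be its irreducible representation of weight $1$, which has dimension $\ell$.
Then $H$ acts on the space $\proj(V)$ of lines in $V$,
and $\mathcal{G}$ acts on $\mathcal{O}(1)$ with weight $-1$.
We put
\begin{equation*}
P = (X\times \proj(V))/H,
\end{equation*}
and write $\rho\colon X\times \proj(V)\to P$ and $\pi\colon P\to Y$ for the natural maps.
The map $\rho$ is the base change of $p$ by $\pi$, and $\pi$ is a Severi--Brauer scheme.
The algebra attached to its generic fiber is
$D=(\operatorname{End}(V)\otimes k(X))^{H}$.
If $k(X)=k(Y)(\sqrt[\ell]{a}, \sqrt[\ell]{b})$,
then $D$ is the cyclic algebra $(a,b)$ for a suitable choice of the commutator pairing.

\begin{proposition}\label{prop: Fourier}
The map $\pi^{\ast}p_{\ast}\colon H^{3}_{nr}(X)\to H^{3}_{nr}(P)$ has finite image.
\end{proposition}

Let $\hat{X}$ be the dual abelian variety, $\mathcal{P}$ the normalized Poincar\'e bundle on $\hat{X}\times X$,
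and $\Phi\colon K_{0}(\hat{X})\to K_{0}(X)$ the transform with kernel $\mathcal{P}$.
By Mukai \cite{Mu}, $\Phi$ is bijective.
The next lemma is an elementary case of the twisted Fourier--Mukai transform of Polishchuk \cite{Po}.

\begin{lemma}\label{lem: descent}
Let $\nu\colon C\to \hat{X}$ be a morphism from a smooth projective curve.
There exist a vector bundle $\mathcal{E}$ of rank $\ell$ on $C$ and a class $y\in K_{0}(P)$ such that
\begin{equation*}
\rho^{\ast}y = \Phi(\nu_{\ast}\mathcal{E}) \boxtimes \mathcal{O}(1)
\quad \text{in } K_{0}(X\times \proj(V)).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal{P}_{C}$ be the pullback of $\mathcal{P}$ to $C\times X$.
It is algebraically trivial on the fibers over $C$.
So the complement of its zero section is a commutative group scheme over $C$,
which is an extension of $X\times C$ by $\Gm$.
Let $\mathcal{N}$ be the inverse image of $H\times C$ in this group scheme.
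It acts on $\mathcal{P}_{C}$ with weight $1$, covering the translation action of $H$ on $X$.

Let $\mathcal{G}'$ be the Baer difference of the central extensions $\mathcal{G}\times C$ and $\mathcal{N}$.
Since $\mathcal{N}$ is commutative, the commutator pairing of $\mathcal{G}'$ is that of $\mathcal{G}$.
The part of $\mathcal{G}'$ lying over $h\in H$ is the $\Gm$-torsor of a line bundle $\mathcal{L}_{h}$ on $C$,
and the group law makes $\bigoplus_{h}\mathcal{L}_{h}$ a sheaf of algebras.
Its fibers are twisted group algebras of $H$ with nondegenerate commutator,
so it is an Azumaya algebra of degree $\ell$.
By Tsen's theorem it is isomorphic to $\mathcal{E}nd(\mathcal{E})$ for a vector bundle $\mathcal{E}$ of rank $\ell$.
Thus $\mathcal{G}'$ acts on $\mathcal{E}$ with weight $1$.

The Baer sum of $\mathcal{G}'$ and $\mathcal{N}$ is $\mathcal{G}\times C$.
Therefore $\mathcal{G}$ acts on $\mathcal{E}\otimes \mathcal{P}_{C}$ with weight $1$,
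covering the action of $H$ on $X$.
The same then holds for the sheaves $\mathcal{R}^{i}=R^{i}\pr_{X\ast}(\mathcal{E}\otimes \mathcal{P}_{C})$.
On $\mathcal{R}^{i}\boxtimes \mathcal{O}(1)$ the weight is $0$.
These sheaves are thus $H$-equivariant and descend to $P$.
We take for $y$ the alternating sum of the descended sheaves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: Fourier}]
By Lemma \ref{lem: finite} it is enough to show that
$\pi^{\ast}p_{\ast}\colon \Gamma(X)\to \Gamma(P)/\ell$ has finite image.
We compute in the rings $A^{\ast}(-)\otimes \Q$.
For two expressions depending on a variable object, we write $\approx$ when
their difference stays in a finitely generated subgroup independent of that object.
This relation is preserved by additive maps.

Let $Z$ be smooth and projective, and let $u$ vary in $K_{0}(Z)$.
Since the N\'eron--Severi group is finitely generated, we have
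\begin{equation}\label{eqn: ch}
\ch_{0}(u)\approx 0, \qquad \ch_{1}(u)\approx 0, \qquad \ch_{2}(u)\approx -c_{2}(u).
\end{equation}
If $\dim Z=3$, then also $\ch_{3}(u)\approx 0$, because $A^{3}(Z)=\Z$.

By the Grothendieck--Riemann--Roch theorem, there is a linear map
$\mathcal{F}\colon A^{\ast}(\hat{X})\otimes \Q\to A^{2}(X)\otimes \Q$
with $\ch_{2}(\Phi u)=\mathcal{F}(\ch u)$.
Therefore
\begin{equation}\label{eqn: c2}
c_{2}(\Phi u) \approx \mathcal{F}(c_{2}(u)), \qquad u\in K_{0}(\hat{X}).
\end{equation}
The maps $\Phi$ and $c_{2}\colon K_{0}(X)\to \CH^{2}(X)$ are surjective.
Hence there is a finitely generated group $M_{1}$ with
\begin{equation}\label{eqn: step 1}
\Gamma(X) \subset \mathcal{F}(\Gamma(\hat{X})) + M_{1}.
\end{equation}

Now let $\nu\colon C\to \hat{X}$ run over the normalizations of the integral curves in $\hat{X}$.
Write $[C]$ for the class of the image,
and choose $\mathcal{E}$ and $y$ as in Lemma \ref{lem: descent}.
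We have $c_{2}(\nu_{\ast}\mathcal{E})=-\ell[C]$.
Applying $\ch_{2}$ to the equality of that lemma and using \eqref{eqn: ch} and \eqref{eqn: c2}, we get
\begin{equation*}
\rho^{\ast}c_{2}(y) \approx -\ell \, \pr_{X}^{\ast}\mathcal{F}([C]).
\end{equation*}
We apply $\rho_{\ast}$ and divide by $\ell$.
Since $\rho_{\ast}\rho^{\ast}=\ell^{2}$ and $\rho_{\ast}\pr_{X}^{\ast}=\pi^{\ast}p_{\ast}$, this gives
\begin{equation*}
\pi^{\ast}p_{\ast}\mathcal{F}([C]) \approx -\ell \, c_{2}(y) \in \ell \, \Gamma(P).
\end{equation*}
The classes $[C]$ generate $\Gamma(\hat{X})$.
Together with \eqref{eqn: step 1}, this shows that
$\pi^{\ast}p_{\ast}\Gamma(X)\subset \ell\,\Gamma(P)+M_{2}$ for some finitely generated group $M_{2}$.
So the image of $\Gamma(X)$ in $\Gamma(P)/\ell$ is a subquotient of $M_{2}$.
Being killed by $\ell$, it is finite.
\end{proof}

\subsection{Hecke translates of the curve}\label{ssec: Hecke}

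Proposition \ref{prop: Fourier} is useful only if the corestriction has infinite image.
This does not follow formally from the infiniteness of $H^{3}_{nr}(X)$,
because the degree of the isogeny is divisible by $\ell$.
In view of Theorem \ref{main2}, we prove it for a larger isogeny.

\begin{proposition}\label{prop: infinite}
Let $X$ be a very general principally polarized complex abelian threefold,
and $W\subset X[\ell]$ a maximal isotropic subgroup.
Let $q\colon X\to X'=X/W$ be the quotient map.
Then $q_{\ast}\colon H^{3}_{nr}(X)\to H^{3}_{nr}(X')$ has infinite image.
\end{proposition}

The proof adapts the method of Bloch--Esnault \cite{B-E}, Schoen \cite{Sc} and Totaro \cite{To},
which detects cycles through the Galois action.
The idea of separating Hecke translates by means of the hyperelliptic locus is Nori's \cite{No}.

Let $\mathcal{A}$ be the moduli space over $\bar{\Q}$ of
principally polarized abelian threefolds with symplectic level $3\ell$ structure.
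It is irreducible.
Choose a level structure on $X$ in which $W$ is the standard Lagrangian subspace.
This gives a point $\operatorname{Spec}\C\to \mathcal{A}$ lying over the generic point.
Any other point $\operatorname{Spec}k\to \mathcal{A}$ over the generic point,
with $k$ algebraically closed of the same cardinality as $\C$,
differs from it by a field isomorphism $k\simeq \C$.
So we may replace $(X, W)$ by the pair attached to any such point.

\begin{lemma}\label{lem: nonzero}
The composite $H^{3}(X)\xrightarrow{q_{\ast}} H^{3}(X')\to H^{3}(\C(X'))$ is nonzero.
\end{lemma}

\begin{proof}
Take a symplectic basis $e_{1}, e_{2}, e_{3}, f_{1}, f_{2}, f_{3}$ of $H_{1}(X, \Z)$
such that $W$ is generated by the $e_{i}/\ell$.
The $e_{i}/\ell$ and the $f_{i}$ form a symplectic basis of $H_{1}(X', \Z)$
for a principal polarization of $X'$, with which $X'$ is again very general.
Let $a_{i}\in H^{1}(X')$ be the element of the dual basis corresponding to $e_{i}/\ell$.
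The homology class $q_{\ast}(f_{1}\wedge f_{2}\wedge f_{3})$ is Poincar\'e dual to $\pm a_{1}\cup a_{2}\cup a_{3}$.
We show that this cup product is nonzero in $H^{3}(\C(X'))$.

We use the following theorem of Gabber and Colliot-Th\'el\`ene (\cite{CT2} Appendix, \cite{CT3}).
If $Z$ is a smooth complex projective variety and $\alpha\in H^{i}(Z)$ is nonzero in $H^{i}(\C(Z))$,
then there are an elliptic curve $E$ and $\beta\in H^{1}(E)$ such that
$\alpha\cup \beta$ is nonzero in $H^{i+1}(\C(Z\times E))$.
Applying it twice, we find $X_{0}=E_{1}\times E_{2}\times E_{3}$ and $\beta_{i}\in H^{1}(E_{i})$
with $\beta_{1}\cup \beta_{2}\cup \beta_{3}\ne 0$ in $H^{3}(\C(X_{0}))$.
Both $(a_{i})$ and $(\beta_{i})$ are bases of Lagrangian subspaces.
So, for suitable level structures on $X'$ and $X_{0}$,
they are the restrictions of the same three classes on the universal abelian scheme $\mathcal{X}$ over $\mathcal{A}_{\C}$.

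Suppose that $a_{1}\cup a_{2}\cup a_{3}$ vanishes in $H^{3}(\C(X'))$.
Then the universal cup product vanishes in the function field of $\mathcal{X}_{L}$
for some finite extension $L$ of $\C(\mathcal{A})$.
Choose a discrete valuation ring of $L$ dominating the local ring of $\mathcal{A}_{\C}$ at $X_{0}$,
with residue field $\kappa$.
Specializing to the generic point of the closed fiber,
we see that $\beta_{1}\cup \beta_{2}\cup \beta_{3}$ vanishes in $H^{3}(\kappa(X_{0}))$.
This is impossible, since $\C$ is algebraically closed and so
$H^{3}(\C(X_{0}))\to H^{3}(\kappa(X_{0}))$ is injective.
\end{proof}

Let $\Lambda=\Z^{6}$ with its standard symplectic form.
We view the Siegel space $\mathfrak{H}$ of genus $3$ as
the space of polarized complex structures on the real torus $\Lambda_{\R}/\Lambda$.
Let $\Delta\subset \mathfrak{H}$ be the closure of the locus of hyperelliptic Jacobians.
It is a divisor, and $\mathfrak{H}\smallsetminus \Delta$ is the locus of Jacobians of non-hyperelliptic curves (\cite{Ig}).

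\begin{lemma}\label{lem: translates}
There is a sequence $r_{0}=1, r_{1}, r_{2}, \ldots$ in $\Sp_{6}(\Z_{(\ell)})$ such that
no two of the divisors $r_{j}^{-1}\Delta$ have a common irreducible component.
\end{lemma}

\begin{proof}
The moduli space of hyperelliptic curves is irreducible,
and its monodromy group has finite index in $\Sp_{6}(\Z)$ (\cite{AC}).
Hence $\Delta$ has finitely many irreducible components.
The stabilizer of a component in $\Sp_{6}(\R)$ is a proper closed subgroup
which contains a subgroup of finite index of $\Sp_{6}(\Z)$.
The latter is Zariski dense, so the Lie algebra of the stabilizer is a proper ideal, hence zero.
Thus the stabilizer is discrete.

It follows that the set $\Sigma$ of those $r\in \Sp_{6}(\R)$ for which $r^{-1}\Delta$ and $\Delta$ share a component
is a finite union of cosets of discrete subgroups.
In particular it is closed and nowhere dense.
Since $\Sp_{6}(\Z_{(\ell)})$ is dense in $\Sp_{6}(\R)$,
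we can choose $r_{j}$ inductively outside $\bigcup_{i<j}\Sigma r_{i}$.
\end{proof}

Let $\mathcal{T}$ be the Torelli space of pointed non-hyperelliptic curves of genus $3$.
Its points are such curves $(C, c)$ with a symplectic isomorphism $H_{1}(C, \Z)\simeq \Lambda$.
It is connected, and the period map $\mathcal{T}\to \mathfrak{H}\smallsetminus \Delta$ is a fiber bundle,
being a smooth family of curves over an unramified double cover.
Each point of $\mathcal{T}$ comes with an Abel--Jacobi embedding $C\to \Lambda_{\R}/\Lambda$.
Along a loop in $\mathcal{T}$, these curves sweep out a $3$-cycle in the torus.
This defines the Johnson homomorphism
\begin{equation*}
\tau \colon \pi_{1}(\mathcal{T}) \to H_{3}(\Lambda_{\R}/\Lambda, \Z)=\textstyle\bigwedge^{3}\Lambda.
\end{equation*}
By Johnson's theorem (\cite{Jo}, see also \cite{Ha}), it is surjective on the pointed Torelli group.
Removing the hyperelliptic divisor gives a surjection on fundamental groups, so $\tau$ is surjective.

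Fix $n\geq 1$.
We put $\mathfrak{U}=\mathfrak{H}\smallsetminus \bigcup_{j=0}^{n}r_{j}^{-1}\Delta$ and
\begin{equation*}
\mathcal{B} = \{ (s, t_{0}, \ldots, t_{n})\in \mathfrak{U}\times \mathcal{T}^{n+1} \mid
\text{the period of } t_{j} \text{ is } r_{j}s \text{ for all } j \}.
\end{equation*}

\begin{lemma}\label{lem: monodromy}
The space $\mathcal{B}$ is connected, and $\pi_{1}(\mathcal{B})\to \pi_{1}(\mathcal{T})^{n+1}$ is surjective.
\end{lemma}

\begin{proof}
The bundle $\mathcal{B}\to \mathfrak{U}$ is the pullback of
$\mathcal{T}^{n+1}\to (\mathfrak{H}\smallsetminus \Delta)^{n+1}$ by $s\mapsto (r_{j}s)_{j}$.
By the homotopy exact sequences, it suffices to show that
\begin{equation*}
\pi_{1}(\mathfrak{U}) \to \prod_{j=0}^{n} \pi_{1}(\mathfrak{H}\smallsetminus r_{j}^{-1}\Delta)
\end{equation*}
is surjective.
It is surjective onto each factor.
Let $N_{j}\subset \pi_{1}(\mathfrak{U})$ be the normal subgroup generated by
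small loops around general points of the components of $r_{j}^{-1}\Delta$.
Since $\mathfrak{H}$ is simply connected, $N_{j}$ maps onto the $j$-th factor.
By Lemma \ref{lem: translates}, it maps trivially to the other factors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: infinite}]
We construct $n$ linearly independent classes in the image of $q_{\ast}$.

Choose a principal congruence subgroup $G\subset \Sp_{6}(\Z)$ such that
$r_{j}Gr_{j}^{-1}$ lies in the principal congruence subgroup of level $3\ell$ for $0\leq j\leq n$.
Then $B=G\backslash \mathcal{B}$ is a smooth irreducible algebraic variety.
Indeed, it is the fiber product, over $G\backslash \mathfrak{H}$,
of the pullbacks under the $n+1$ Hecke maps of
the moduli space of pointed non-hyperelliptic curves with level $3\ell$ structure.
It dominates $\mathcal{A}_{\C}$.
It carries an abelian scheme $\mathcal{X}$ with period $s$,
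and families of pointed curves $\mathcal{C}_{0}, \ldots, \mathcal{C}_{n}$.

Take an integer $m$ prime to $\ell$ such that all $\phi_{j}=m r_{j}^{-1}$ are integral.
Then $\phi_{j}$ defines an isogeny from the Jacobian of $\mathcal{C}_{j}$ to $\mathcal{X}$,
and so a map $\mathcal{C}_{j}\to \mathcal{X}$.
Let $\mathcal{Z}\subset \mathcal{X}$ be the union of the images of these maps.
Let $B^{\circ}\subset B$ be a dense Zariski open subset over which
the pair $(\mathcal{X}, \mathcal{Z})$ is topologically locally trivial,
and let $\mathcal{B}^{\circ}$ be its inverse image in $\mathcal{B}$.
The map $\pi_{1}(\mathcal{B}^{\circ})\to \pi_{1}(\mathcal{B})$ is surjective.

Fix a base point $b\in \mathcal{B}^{\circ}$, with fibers $X_{b}$, $Z_{b}$ and $C_{j}$.
The class of a curve in the second homology of its Jacobian is the bivector dual to the symplectic form.
It is fixed by $r_{j}$, so $\phi_{j\ast}[C_{j}]$ does not depend on $j$.
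For $1\leq j\leq n$ we can therefore choose a $3$-chain in $X_{b}$ with boundary $\phi_{j\ast}C_{j}-\phi_{0\ast}C_{0}$.
Let
\begin{equation*}
\xi_{j} \in H_{3}(X_{b}, Z_{b}; \Z/\ell) \simeq H^{3}(X_{b}\smallsetminus Z_{b})
\end{equation*}
be its class.
Over $\mathcal{B}$, the family $\mathcal{X}$ is topologically the product with $\Lambda_{\R}/\Lambda$.
The parallel transport of $\xi_{j}$ along a path is obtained by adding to our chain
the chains swept out by its two boundary curves.
Thus, if $\gamma\in \pi_{1}(\mathcal{B}^{\circ})$ has image $(\gamma_{0}, \ldots, \gamma_{n})$ in $\pi_{1}(\mathcal{T})^{n+1}$,
then $\gamma\xi_{j}-\xi_{j}$ is the restriction of
\begin{equation}\label{eqn: Johnson}
\pm \bigl( \phi_{j\ast}\tau(\gamma_{j}) - \phi_{0\ast}\tau(\gamma_{0}) \bigr)
\in H_{3}(X_{b}, \Z/\ell) \simeq H^{3}(X_{b}).
\end{equation}
Now $\tau$ is surjective and each $\phi_{j}$ is invertible modulo $\ell$.
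By Lemma \ref{lem: monodromy}, the $n$ classes \eqref{eqn: Johnson} can be prescribed arbitrarily.

Let $k$ be an algebraic closure of $\C(B)$.
As explained above, we may take $X=\mathcal{X}_{k}$.
The subgroup $W$, and hence the isogeny $q$, is defined over $\C(B)$.
The comparison theorem identifies $H^{3}(X_{b})\to H^{3}(X_{b}\smallsetminus Z_{b})$ with
$H^{3}(X)\to H^{3}(X\smallsetminus \mathcal{Z}_{k})$,
in such a way that every $\gamma$ acts as some element of $\operatorname{Gal}(k/\C(B))$.
Since $\mathcal{Z}_{k}$ has codimension $2$, the $\xi_{j}$ define elements of $H^{3}_{nr}(X)$.

Suppose that $\sum_{j}c_{j}\,q_{\ast}\xi_{j}=0$ in $H^{3}(k(X'))$, where $c_{j}\in \Z/\ell$ and $c_{i}\ne 0$.
Let $\alpha\in H^{3}(X)$.
There is $\sigma\in \operatorname{Gal}(k/\C(B))$ with
$\sigma\xi_{i}=\xi_{i}+\alpha$ and $\sigma\xi_{j}=\xi_{j}$ for $j\ne i$.
Applying $\sigma-1$ to the relation gives $q_{\ast}\alpha=0$ in $H^{3}(k(X'))$.
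As $\alpha$ is arbitrary, this contradicts Lemma \ref{lem: nonzero}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{ssec: proof}

We combine the two propositions in a form that will also serve in \S \ref{sec:zero-cycles}.

\begin{lemma}\label{lem: combine}
Let $X$ be an abelian threefold over $k$,
with subgroups $H\subset W\subset X[\ell]$ of orders $\ell^{2}$ and $\ell^{3}$.
Consider the quotient maps
\begin{equation*}
X \xrightarrow{\;p\;} Y=X/H \xrightarrow{\;p'\;} X'=X/W,
\end{equation*}
and let $D$ be the algebra over $k(Y)$ defined in \S \ref{ssec: Fourier}.
If $(p'p)_{\ast}H^{3}_{nr}(X)$ is infinite, then $p'_{\ast}\Sha(D)$ is infinite.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: Fourier}, the kernel $N$ of $\pi^{\ast}p_{\ast}$ has finite index in $H^{3}_{nr}(X)$.
So $p'_{\ast}p_{\ast}N$ is infinite.
By Lemma \ref{lem: Sha}, we have $p_{\ast}N\subset \Sha(D)$.
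\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a maximal isotropic subgroup $W\subset X[\ell]$ containing $H$.
By Proposition \ref{prop: infinite} and Lemma \ref{lem: combine},
the group $\Sha(D)$ has an infinite quotient.
\end{proof}

\begin{example}\label{ex: Fermat}
Let $E$ be the Fermat cubic curve over $\bar{\Q}$, let $X=E^{3}$, and let $\ell\equiv 1 \bmod 3$.
Schoen \cite{Sc} proved that $\CH^{2}(X)/\ell$ is infinite.
Here complex multiplication can replace \S \ref{ssec: Hecke}.

The origin of $E$ gives an integral K\"unneth decomposition of the motive of $X$.
Let $M\subset \CH^{2}(X)/\ell$ be the summand belonging to $h^{1}(E)^{\otimes 3}$.
The other summands occur in the finite groups $\CH^{j}(E^{2})/\ell$, so $M$ is infinite.
Write $\ell=\lambda\bar{\lambda}$ in $\mathcal{O}=\operatorname{End}(E)$.
The ring $(\mathcal{O}/\ell)^{\otimes 3}\simeq (\Z/\ell)^{8}$ acts on $M$ by pushforward,
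and one of the eight eigenspaces is infinite.
There are $u_{1}, u_{2}, u_{3}\in \{ \lambda, \bar{\lambda} \}$ such that
the isogeny $u=(u_{1}, u_{2}, u_{3})$ acts invertibly on this eigenspace.
By \eqref{eqn: BO}, the group $u_{\ast}H^{3}_{nr}(X)$ is infinite.
So Lemma \ref{lem: combine} applies to $W=\Ker(u)$ and any $H\subset W$ of order $\ell^{2}$.
\end{example}

\subsection{Other groups}

\begin{corollary}\label{cor: types}
For every irreducible root system there is a simply connected group $G$ of that type,
over the function field $K$ of a complex abelian threefold, such that $\Sha(K, G)$ is infinite.
\end{corollary}

\begin{proof}
For type $A_{n}$, write $n+1=r\ell$ with $\ell$ prime, and take $D$ from Theorem \ref{main1}.
Then $\Sha(K, \SL_{r}(D))=\Sha(D)$.

For the other types we take $\ell=2$ and $D=(a,b)$, and let $f$ run over representatives of $\Sha(D)$.
For type $C_{n}$, let $G$ be the unitary group of the hermitian form $\langle 1, \ldots, 1 \rangle$ of rank $n$ over $D$.
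The forms $\langle f, 1, \ldots, 1 \rangle$ give elements of $\Sha(K, G)$.
They are distinct by Witt cancellation.

For the remaining types, let $G$ be split.
It contains the split group $G_{2}$, and the inclusion has Rost multiplier $1$ (see \cite{GMS}).
The octonion algebra $(a, b, f)$ splits over every $K_{v}$, so it gives an element of $\Sha(K, G)$.
The Rost invariant of this element is $[D]\cup (f)$, which determines the class of $f$.
\end{proof}

\begin{remark}
Let $\ell=2$ and let $n_{D}$ be the norm form of $D$.
The forms $f\cdot n_{D}$, for $f\in \Sha(D)$, are pairwise non-isometric and become isometric over every $K_{v}$.
The forms $n_{D}\perp \langle -f \rangle$ are neighbors of distinct $3$-fold Pfister forms,
so they are pairwise non-similar, while they become similar over every $K_{v}$.
Their spinor groups are infinitely many groups of type $B_{2}$ which are everywhere locally isomorphic.
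\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec:zero-cycles}

We first recall the description of zero-cycles on a Severi--Brauer scheme over a curve
(compare \cite{CT-S}, \cite{Fr}).
Let $C$ be a smooth projective geometrically integral curve over a field $F$, and put $K=F(C)$.
Let $S\to C$ be a Severi--Brauer scheme of relative dimension $\ell-1$.
We write $D$ for the algebra attached to the generic fiber,
and $i(x)\in \{ 1, \ell \}$ for the index of the fiber over a closed point $x$.
Let $K_{D}\subset K^{\times}$ be the group of functions $f$ such that
$i(x)$ divides the order of $f$ at $x$ for every $x$.

\begin{lemma}\label{lem: CH0}
The kernel of $\CH_{0}(S)\to \CH_{0}(C)$ is isomorphic to $K_{D}/F^{\times}\Nrd(D^{\times})$.
It is killed by $\ell$.
\end{lemma}

\begin{proof}
The degree map on $\CH_{0}$ of a Severi--Brauer variety is injective by a theorem of Panin (see \cite{Kr}),
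and its image is generated by the index.
Thus $\bigoplus_{x}\CH_{0}(S_{x})$ is identified with
the subgroup $\bigoplus_{x}i(x)\Z$ of the divisor group of $C$.

The group $\CH_{0}(S)$ is its quotient by the divisors of rational functions on horizontal curves.
Such a curve corresponds to a closed point $z$ of the generic fiber,
and the divisor of $g\in K(z)^{\times}$ pushes forward to the divisor of $N_{K(z)/K}(g)$.
These norms generate $\Nrd(D^{\times})$.
Therefore
\begin{equation*}
\CH_{0}(S) \simeq \Bigl( \bigoplus_{x} i(x)\Z \Bigr) \Big/ \operatorname{div} \Nrd(D^{\times}).
\end{equation*}
The kernel of the map to $\CH_{0}(C)$ consists of the classes of principal divisors,
which proves the first assertion.
The second holds because $f^{\ell}=\Nrd(f)$ for $f\in K^{\times}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We take $X\to Y\to X'$, $P$ and $D$ as in the proof of Theorem \ref{main1},
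and put $K=\C(Y)$ and $K'=\C(X')$.
The extension $\C(X)/K'$ has group $W\simeq (\Z/\ell)^{3}$, and every character of $H$ extends to $W$.
So we may assume that $a, b\in K'$.
Then $D=D'\otimes_{K'}K$ for an algebra $D'$ over $K'$.

A general net of very ample divisors on $X'$ gives a subfield $F=\C(x,y)$ of $K'$.
Since $p'\colon Y\to X'$ is finite, Bertini's theorem shows that
the general fiber of the resulting map $Y\dashrightarrow \proj^{2}$ is irreducible.
Hence $K$ is the function field of a smooth projective geometrically integral curve $C$ over $F$.
As $Y$ is proper, the generic point of $C$ extends to a morphism $C\to Y$.
Let $S\to C$ be the pullback of $P\to Y$.

The closed points of $C$ give discrete valuations of $K$ trivial on $\C$.
The residue of $[D]\cup (f)$ at such a point $x$ is, up to sign,
the Brauer class of $S_{x}$ multiplied by the order of $f$ at $x$.
So every element of $\Sha(D)$ is represented by an element of $K_{D}$.
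By Lemma \ref{lem: CH0}, we obtain a homomorphism
\begin{equation}\label{eqn: to CH0}
\Sha(D) \to K_{D}/F^{\times}\Nrd(D^{\times}) \subset \CH_{0}(S)[\ell].
\end{equation}
An element of its kernel has the form $[D]\cup (f)$ with $f\in F^{\times}$.
It is the restriction of $[D']\cup (f)\in H^{3}(K')$.
Since $[K:K']=\ell$, it is killed by $p'_{\ast}$.
Thus $p'_{\ast}\Sha(D)$ is a quotient of the image of \eqref{eqn: to CH0}.
This quotient is infinite by Proposition \ref{prop: infinite} and Lemma \ref{lem: combine}.
\end{proof}

\begin{remark}\label{rem: sharp}
The same proof, applied to Example \ref{ex: Fermat},
gives Theorem \ref{main2} over $\bar{\Q}(x,y)$ for $\ell\equiv 1 \bmod 3$.
On the other hand, suppose that $F$ has transcendence degree at most $1$ over an algebraically closed field.
Then $K$ is a $C_{2}$-field, so $\Nrd(D^{\times})=K^{\times}$.
By Lemma \ref{lem: CH0}, the group $\CH_{0}(S)[\ell]$ embeds in the finite group $\operatorname{Pic}(C)[\ell]$.
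\end{remark}

\end{document}
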